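\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}

\title{A Short Solution of De Finetti's Problem\\ for Refracted Skew Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give one short proof of all the optimality theorems of Gao, Lv and Zhou for barrier and band dividend strategies in the refracted skew Brownian risk model. Their hypotheses split into a condition on each side of the interface, and the Hamilton--Jacobi--Bellman inequalities reduce to $e^t\geq 1+t$. We also show that these sufficient conditions cover every choice of the model parameters.
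\end{abstract}

\section{Introduction}

The optimal dividend problem of de Finetti \cite{dF} asks for the payment policy with the largest expected present value before ruin. A barrier strategy solves it for Brownian motion with drift \cite{JS,GS04}, and for a wider class of diffusions \cite{SLG}. For the Cram\'er--Lundberg process one needs band strategies \cite{Ge,AM}. Conditions under which a barrier suffices for a spectrally negative L\'evy process are given in \cite{Lo}.

Several recent papers let the model change at a fixed surplus level. Two-valued drift and volatility are treated with fixed transaction costs in \cite{WXYYZ}, and with a bounded dividend rate in \cite{GWWZ}. In \cite{BER} a two-valued discount rate produces a disconnected payment region. None of these models has a local time term in its uncontrolled dynamics.

We now recall the model of Gao, Lv and Zhou \cite{GLZ}. Fix $a>0$, $\beta\in(-1,1)$ and $\mu_\pm\in\R$, and put $\mu(x):=\mu_+\mathbf 1_{\{x>a\}}+\mu_-\mathbf 1_{\{x<a\}}$. The refracted skew Brownian motion solves
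\begin{equation}\label{X}
X_t=x+B_t+\int_0^t\mu(X_s)\,\dd s+\beta L^X(t,a),
\end{equation}
where $B$ is a standard Brownian motion and $L^X$ is the symmetric local time. It contains both skew Brownian motion \cite{HS} and the refracted diffusion of \cite{GS06}. By Le Gall \cite{LG}, the equation $X_t=x+B_t+\int L^X(t,y)\,\nu(\dd y)$ has a pathwise unique strong solution whenever $\nu$ is a finite signed measure with $|\nu(\{y\})|<1$ for all $y$. By localization, the same holds for \eqref{X}.

The main result of \cite{GLZ}, stated there as Theorems 4.1--4.5, 5.1 and 5.2, consists of eight sufficient conditions for the optimality of barrier strategies, band strategies and their limits at $a$. Its proof solves the exit problems for $X$, computes the dividend functions from fluctuation identities, and studies the signs of the resulting coefficients. Besides a verification lemma, it uses fifteen auxiliary lemmas and propositions. We know of no other proof.

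Our approach never computes the coefficients of a solution across $a$. The eight conditions come from pairing one of three conditions to the left of $a$ with one of two to the right. Each piece of the candidate function is then checked by the sign of $qV-\mu$ at an endpoint where $V'=1$. One It\^o identity gives both the upper bound and the values of the strategies. Apart from Le Gall's theorem we use only standard stochastic calculus, and we use no result of \cite{GLZ}.

The individual tools are classical. Evaluating a barrier strategy by It\^o's formula, and reading the shape of a solution from its differential equation, go back at least to Shreve, Lehoczky and Gaver \cite{SLG}; see also \cite{BER,GWWZ}. The relation $qV(b)=\mu$ at an optimal barrier appears in \cite{GS04}. Our verification lemma follows the usual argument, as does Lemma 3.1 of \cite{GLZ}, and the candidate strategies are those of \cite{GLZ}. What we add is the reduction of all cases to one endpoint test. The same splitting shows, by the intermediate value theorem, that one of the eight conditions always holds, as the numerical tables of \cite{GLZ} suggest.

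Section \ref{s:ode} collects the facts about the generator equation that we need, and Section \ref{s:hjb} contains the verification lemma. Section \ref{s:opt} proves the optimality theorem and shows that its cases are exhaustive. Section \ref{s:ex} gives examples. Three short proofs are placed in Appendix \ref{s:app}.

\section{Solutions to the generator equation}\label{s:ode}

Fix a discount rate $q>0$ and write
\[
\A f:=\tfrac12f''+\mu f',\qquad \Gamma f:=(1+\beta)f'(a+)-(1-\beta)f'(a-).
\]
Call $f\in C(\R)\cap C^2(\R\setminus\{a\})$ \emph{harmonic} if $(\A-q)f=0$ off $a$ and $\Gamma f=0$. On each side of $a$ such a function is a linear combination of $e^{\rho_1^\pm x}$ and $e^{\rho_2^\pm x}$, where $\rho_1^\pm<0<\rho_2^\pm$ are the roots of $\frac12\rho^2+\mu_\pm\rho=q$. Hence exactly one harmonic function has a prescribed value and a prescribed right (or left) derivative at a given point.

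Let $W_y$ be the harmonic function with $W_y(y)=0$ and $W_y'(y+)=1$, and put $W:=W_0$. The next two lemmas are proved in Appendices \ref{p:pos} and \ref{p:end}.

\begin{lem}\label{l:pos}
$W_y'(x+)>0$ for all $x\geq y$.
\end{lem}

\begin{lem}[Endpoint test]\label{l:end}
Let $\eta\in\R$, let $I$ be a closed interval with an endpoint $y$, and let $f\in C^2(I)$ satisfy $f'(y)=1$. Suppose that either
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\frac12f''+\eta f'=qf$ on $I$, and $(x-y)(qf(y)-\eta)\geq0$ for all $x\in I$; or
\item $f$ is affine, $y$ is the left endpoint of $I$, and $qf(y)\geq\eta$.
\end{enumerate}
Then $f'\geq1$ and $\frac12f''+\eta f'\leq qf$ on $I$.
\end{lem}

For $x\leq a$ we have $W(x)=(e^{\rho_2^-x}-e^{\rho_1^-x})/(\rho_2^--\rho_1^-)$. Define
\[
b_-:=\frac{2}{\rho_2^--\rho_1^-}\ln\frac{-\rho_1^-}{\rho_2^-},\qquad \ell:=(b_-\vee0)\wedge a.
\]
Since $\rho_1^-+\rho_2^-=-2\mu_-$, we have $\ell=0$ exactly when $\mu_-\leq0$. On $[0,a]$ the derivative $W'(x-)$ is positive and $W''(x-)$ has the sign of $x-b_-$. Thus $\ell$ minimizes $W'(x-)$ over $[0,a]$, and
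\begin{equation}\label{sign}
q\frac{W(\ell)}{W'(\ell-)}-\mu_-=\frac{W''(\ell-)}{2W'(\ell-)}\quad
\begin{cases}\leq0&\text{if }\ell>0,\\ \geq0&\text{if }\ell<a.\end{cases}
\end{equation}

\section{Conditions for optimality}\label{s:hjb}

A strategy $\pi$ is an adapted, non-decreasing, right-continuous process $D$ with $D_{0-}=0$. From initial capital $x\geq0$, the controlled surplus satisfies
\begin{equation}\label{U}
U_t=x+B_t+\int_0^t\mu(U_s)\,\dd s+\beta L^U(t,a)-D_t,\qquad U_{0-}=x,
\end{equation}
up to the ruin time $T:=\inf\{t\geq0:U_t\leq0\}$. The strategy is admissible if \eqref{U} has a unique strong solution and $\Delta D_t\leq U_{t-}$ for $t\leq T$. In particular $U\geq0$ on $[0,T]$. Put
\[
V_\pi(x):=\E_x\int_{[0,T]}e^{-qs}\,\dd D_s,\qquad V_*(x):=\sup_{\pi\text{ admissible}}V_\pi(x),
\]
and call $\pi$ optimal if $V_\pi=V_*$. A payment that empties the surplus is counted, as it is for the $0$-barrier in \cite{GLZ}; see also Remark \ref{r:zero}.

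We use the It\^o--Tanaka--Meyer formula in its symmetric form \cite[Chapter IV, Section 7]{Pr}. If $U$ is a semimartingale and $f$ is a difference of convex functions, with $f'$ the mean of its one-sided derivatives, then
\begin{align*}
f(U_t)=f(U_0)&+\int_{(0,t]}f'(U_{s-})\,\dd U_s+\frac12\int_\R L^U(t,y)\,f''(\dd y)\\
&+\sum_{0<s\leq t}\big(f(U_s)-f(U_{s-})-f'(U_{s-})\Delta U_s\big).
\end{align*}
For a solution of \eqref{U}, the occupation formula reads $\int g(y)L^U(t,y)\,\dd y=\int_0^tg(U_s)\,\dd s$ for locally bounded Borel $g$.

Call a continuous function $f$ on $[0,\infty)$ \emph{regular} if it is $C^1$ off $a$ and $C^2$ off a finite set, with $f''$ bounded on bounded sets. Its second derivative measure is then $f''(y)\,\dd y+(f'(a+)-f'(a-))\delta_a$. Note that
\[
\beta f'(a)+\tfrac12\big(f'(a+)-f'(a-)\big)=\tfrac12\Gamma f .
\]
Hence, for an admissible strategy and a bounded stopping time $\tau\leq T$, the two formulas give
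\begin{equation}\label{ito}
\begin{aligned}
e^{-q\tau}f(U_\tau)+\int_{[0,\tau]}e^{-qs}\theta_s\,\dd D_s
&=f(x)+\int_0^\tau e^{-qs}f'(U_{s-})\,\dd B_s\\
&\quad+\int_0^\tau e^{-qs}\Big((\A-q)f(U_s)\,\dd s+\tfrac12\Gamma f\,L^U(\dd s,a)\Big),
\end{aligned}
\end{equation}
where $\theta_s:=\int_0^1f'(U_s+r\Delta D_s)\,\dd r$.

\begin{lem}[Verification Lemma]\label{l:ver}
Let $V$ be regular, with $V(0)=0$ and $V'$ bounded. Suppose that $V$ satisfies the Hamilton--Jacobi--Bellman (HJB) inequalities
\begin{align}
&V'\geq1\quad\text{and}\quad(\A-q)V\leq0\quad\text{off a finite set},\label{hjb1}\\
&\Gamma V\leq0.\label{hjb2}
\end{align}
Then $V\geq V_*$.
\end{lem}

\begin{proof}
Take $f=V$ and $\tau=t\wedge T$ in \eqref{ito}. By continuity all one-sided derivatives of $V$ are at least $1$, so $\theta\geq1$ and $V\geq0$. The stochastic integral has mean zero and the last integral is non-positive. Thus $\E_x\int_{[0,t\wedge T]}e^{-qs}\,\dd D_s\leq V(x)$. Let $t\to\infty$.
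\end{proof}

The HJB system of \cite{GLZ} has a further inequality for kinks away from $a$. Every regular function satisfies it with equality.

\section{Optimal barrier and band strategies}\label{s:opt}

For $b\geq0$ with $b\neq a$, the barrier strategy $\pi_b$ pays $(x-b)^+$ at time $0$ and then reflects the surplus downwards at $b$. A \emph{triple} will always mean $(b_1,a_1,b_2)$ with
\[
0\leq b_1\leq a_1\leq a\leq b_2 .
\]
If $b_1<a<b_2$, the band strategy $\pi_{b_1,a_1,b_2}$ follows $\pi_{b_2}$ until the surplus first lies in $[0,a_1]$, and follows $\pi_{b_1}$ from then on.

\subsection{Expected discounted dividend functions}

For $b\neq a$ define
\[
V_b(x):=\frac{W(x\wedge b)}{W'(b)}+(x-b)^+ ,
\]
and define $V_{a\pm}$ by the same formula with $W'(a\pm)$. When $b_1$ or $\ell$ equals $a$ we read it as $a-$, and when $b_2$ equals $a$ we read it as $a+$.

Given a triple, let $h$ be the harmonic function with
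\begin{equation}\label{h}
h(a_1)=V_{b_1}(a_1),\qquad h'(b_2+)=1.
\end{equation}
It exists and is unique by Lemma \ref{l:pos}. Indeed, if $Z$ is any harmonic function with $Z(a_1)=1$, then
\begin{equation}\label{hform}
h=V_{b_1}(a_1)Z+\frac{1-V_{b_1}(a_1)Z'(b_2+)}{W_{a_1}'(b_2+)}\,W_{a_1}.
\end{equation}
Define
\[
V_{b_1,a_1,b_2}(x):=
\begin{cases}
V_{b_1}(x)&\text{for }0\leq x\leq a_1,\\
h(x\wedge b_2)+(x-b_2)^+&\text{for }x\geq a_1.
\end{cases}
\]
This family contains all the barrier functions, because
\begin{equation}\label{deg}
V_{b_1,a,a+}=V_{b_1},\qquad V_{0,0,b_2}=V_{b_2}.
\end{equation}
The following lemma, proved in Appendix \ref{p:val}, shows that these functions are the ones denoted by the same symbols in \cite{GLZ}.

\begin{lem}\label{l:val}
For $b\neq a$ and $b_1<a<b_2$, the strategies $\pi_b$ and $\pi_{b_1,a_1,b_2}$ are admissible, with expected discounted dividends $V_b$ and $V_{b_1,a_1,b_2}$. The functions with $b_1=a$ or $b_2=a$ are the pointwise limits of the latter as $b_1\uparrow a$ or $b_2\downarrow a$. In particular $V_{b_1,a_1,b_2}\leq V_*$ for every triple.
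\end{lem}

\subsection{Optimal strategies}

\begin{thm}[Optimality of barriers and bands]\label{t:main}
Let $V=V_{b_1,a_1,b_2}$. Suppose that one of the conditions
\begin{enumerate}[label=\textup{(L\arabic*)},leftmargin=3.5em,itemsep=0pt]
\item $b_1=\ell$, $a_1=a$ and $(1+\beta)V'(a+)\leq1-\beta$,
\item $b_1=\ell$, $a_1<a$ and $V'(a_1+)=1$,
\item $b_1=a_1=0$ and $W'\geq W'(b_2+)$ on $[0,a)$
\end{enumerate}
holds, together with one of the conditions
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3.5em,itemsep=0pt]
\item $b_2=a$ and $qV(a)\geq\mu_+$,
\item $b_2>a$ and $V''(b_2-)=0$.
\end{enumerate}
Then $V$ satisfies \eqref{hjb1}--\eqref{hjb2}, and $V_*=V$.
\end{thm}

\begin{proof}
By construction $V(0)=0$, $V'$ is bounded, and the only possible kink of $V$ other than $a$ is a point $a_1\in(0,a)$. Such a point occurs only under (L2), where $V'(a_1-)=1=V'(a_1+)$. So $V$ is regular. By Lemmas \ref{l:ver} and \ref{l:val} it suffices to check \eqref{hjb1}--\eqref{hjb2}.

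\emph{To the right of $a$.} We use Lemma \ref{l:end} with $\eta=\mu_+$. Under (R1) it applies on $[a,\infty)$ with $y=a$. Under (R2), the equation $(\A-q)h(b_2)=0$ reads $qV(b_2)=\mu_+$, so it applies on both $[a,b_2]$ and $[b_2,\infty)$ with $y=b_2$.

\emph{To the left of $a$.} Under (L3) we have $V=W/W'(b_2+)$ on $[0,a]$, so $(\A-q)V=0$ and $V'\geq1$ there. Under (L1) or (L2) we use Lemma \ref{l:end} with $\eta=\mu_-$. Since $V(\ell)=W(\ell)/W'(\ell-)$, \eqref{sign} shows that it applies with $y=\ell$ on each of $[0,\ell]$ and $[\ell,a_1]$ that has positive length. If $a_1<a$, then $V'(a_1+)=1$ and $qV(a_1)\geq qV(\ell)\geq\mu_-$, so it also applies on $[a_1,a]$ with $y=a_1$. This proves \eqref{hjb1}.

\emph{At $a$.} Under (L1) we have $V'(a-)=1$, and \eqref{hjb2} is the assumed inequality. Under (L2) or (L3) we have $V'(a\pm)=h'(a\pm)$; for $b_2=a$ this uses $h'(a+)=1$. Hence $\Gamma V=\Gamma h=0$.
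\end{proof}

We now state the theorems of \cite{GLZ} with their original hypotheses. The function $W$ there is a positive multiple of ours, which changes none of the conditions.

\begin{cor}[Gao, Lv and Zhou]\label{c:glz}
In each row of Table \ref{tab}, the hypotheses imply that $V$ satisfies the HJB inequalities and that $V_*=V$. When no barrier is placed at $a\pm$, the corresponding barrier or band strategy is optimal.
\end{cor}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\caption{The optimality theorems of \cite{GLZ} as cases of Theorem \ref{t:main}.}\label{tab}
\begin{tabular}{llll}
\toprule
In \cite{GLZ}&$V$&Hypotheses&Case\\
\midrule
4.1&$V_0$&$\mu_-\leq0$,\ \ $\mu_+\leq qa$,\ \ $\beta\leq0$&L1, R1\\
4.2&$V_{b_-}$&$0<b_-<a$,\ \ $(\mu_+-q(a-b_-))W'(b_-)\leq qW(b_-)$,\ \ $\beta\leq0$&L1, R1\\
4.3&$V_{a-}$&$b_-\geq a$,\ \ $\mu_+W'(a-)\leq qW(a)$,\ \ $\beta\leq0$&L1, R1\\
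4.4&$V_{a+}$&$\inf_{[0,a)}W'\geq W'(a+)$,\ \ $\mu_+W'(a+)\leq qW(a)$&L3, R1\\
4.5&$V_{b_+}$&$W''$ has a zero $b_+>a$,\ \ $\inf_{[0,\infty)\setminus\{a\}}W'=W'(b_+)$&L3, R2\\
5.1(I)&$V_{\ell,a_1,b_2}$&$a_1\in[\ell,a)\setminus\{0\}$,\ \ $b_2>a$,\ \ $V'(a_1)=1$,\ \ $V''(b_2)=0$&L2, R2\\
5.1(II)&$V_{\ell,a_1,a+}$&$a_1\in[\ell,a)\setminus\{0\}$,\ \ $V'(a_1)=1$,\ \ $\mu_+\leq qV(a)$&L2, R1\\
5.2&$V_{\ell,a,b_2}$&$b_2>a$,\ \ $V''(b_2)=0$,\ \ $\beta\leq(1-V'(a+))/(1+V'(a+))$&L1, R2\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
In the first three rows $\ell$ equals $0$, $b_-$ and $a$, respectively, so $V=V_{\ell,a,a+}$ by \eqref{deg}. Since $V'(a+)=1$, the condition $\beta\leq0$ is (L1), and the condition on $\mu_+$ is (R1). In the next two rows $V=V_{0,0,b_2}$ with $b_2=a$ and $b_2=b_+$, respectively. The condition on the infimum gives (L3), and the other condition is (R1) or (R2). The last three rows state the indicated conditions directly, once the inequality for $\beta$ is multiplied by $1+V'(a+)$. This factor is positive, since (R2) and Lemma \ref{l:end} give $V'(a+)\geq1$. Now apply Theorem \ref{t:main} and Lemma \ref{l:val}.
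\end{proof}

\begin{rem}\label{r:zero}
If payments that empty the surplus are forbidden, the identity $V_*=V$ still holds. The upper bound is unaffected. The strategies above make such a payment only when $b_1=0<a_1$, and by \eqref{hform} their values are the limits of those with $b_1\downarrow0$.
\end{rem}

\subsection{Completeness of the conditions}

The proof of the results of \cite{GLZ} does not use this subsection, which shows that their list misses no case.

\begin{thm}\label{t:all}
For all $a,q>0$, $\mu_\pm\in\R$ and $\beta\in(-1,1)$, some triple satisfies the hypotheses of Theorem \ref{t:main}.
\end{thm}

\begin{proof}
We first find the slope at $a+$ that (R1) or (R2) requires for a given value at $a$. Let $\varphi$ solve $\frac12\varphi''+\mu_+\varphi'=q\varphi$ on $\R$ with $\varphi(0)=\mu_+/q$ and $\varphi'(0)=1$, so that $\varphi''(0)=0$. By Lemma \ref{l:end} we have $\varphi'\geq1$, so $\varphi$ is a homeomorphism of $\R$. Put
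\[
d(v):=\big(-\varphi^{-1}(v)\big)^+,\qquad P(v):=\varphi'(-d(v)).
\]
Then $P$ is continuous, and $P(v)=1$ for $v\geq\mu_+/q$. Suppose that $h$ is harmonic and
\begin{equation}\label{match}
h'(a+)=P(h(a)),\qquad b_2:=a+d(h(a)).
\end{equation}
Either $b_2=a$ and $qh(a)\geq\mu_+$, or $b_2>a$ and $h=\varphi(\cdot-b_2)$ on $[a,\infty)$. In both cases $h'(b_2+)=1$. So every triple with this $b_2$ and with $h(a_1)=V_{b_1}(a_1)$ has $h$ as its function in \eqref{h}, and satisfies (R1) or (R2).

If $(1+\beta)P(V_\ell(a))\leq1-\beta$, define $h$ by $h(a)=V_\ell(a)$ and \eqref{match}. Then $(\ell,a,b_2)$ satisfies (L1).

Otherwise, for $c\in[\ell,a]$ let $h_c$ be harmonic with $h_c(c)=V_\ell(c)$ and $h_c'(c-)=1$. Note that $h_\ell=W/W'(\ell-)$. Let $h$ run through $h_c$ as $c$ decreases from $a$ to $\ell$, and then through $kW$ as $k$ increases from $1/W'(\ell-)$ to $\infty$. Along this path the quantity
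\[
(1+\beta)P(h(a))-(1-\beta)h'(a-)
\]
is continuous, is positive at $h_a$, and tends to $-\infty$. It therefore vanishes at some $h\neq h_a$, and since $\Gamma h=0$ this $h$ satisfies \eqref{match}. If $h=h_c$ with $c<a$, then $(\ell,c,b_2)$ satisfies (L2). If $h=kW$, then $W'(b_2+)=1/k\leq W'(\ell-)\leq W'$ on $[0,a)$, so $(0,0,b_2)$ satisfies (L3).
\end{proof}

\section{Examples}\label{s:ex}

Let $\mu_-=0$ and $\mu_+\leq0$, and put $\rho:=\sqrt{2q}$ and $\kappa:=(1+\beta)/(1-\beta)$. Then $\ell=0$, $W(x)=\sinh(\rho x)/\rho$ on $[0,a]$, and $W'(a+)=\cosh(\rho a)/\kappa$. There are three regimes. In each of them $b_2=a$ and $V(a)>0$, so (R1) holds.
\begin{enumerate}[label=(\roman*)]
\item If $\beta\leq0$, then (L1) holds and $V_*(x)=x$.
\item If $0<\beta<\tanh^2(\rho a/2)$, that is, $1<\kappa<\cosh(\rho a)$, then (L2) holds and $V_*=V_{0,a_1,a+}$. Here $a_1\in(0,a)$ solves
\[
\cosh\big(\rho(a-a_1)\big)+\rho a_1\sinh\big(\rho(a-a_1)\big)=\kappa .
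\]
The left side is $h'(a-)$ for the harmonic function with $h(a_1)=a_1$ and $h'(a_1)=1$. It decreases strictly from $\cosh(\rho a)$ to $1$ as $a_1$ runs from $0$ to $a$, so the root is unique.
\item If $\beta\geq\tanh^2(\rho a/2)$, then (L3) holds and $V_*=V_{a+}$.
\end{enumerate}
For $q=0.1$ and $a=1$ the second transition occurs at $\beta\approx0.048$. This agrees with the entries for $\mu_-=0$ and $\mu_+\leq0$ in Table 1 of \cite{GLZ}.

\appendix
\section{Proofs}\label{s:app}

\subsection{Proof of Lemma \ref{l:pos}}\label{p:pos}
\begin{proof}
Put $m(x):=(1\pm\beta)e^{2\mu_\pm(x-a)}$ for $\pm(x-a)>0$. Since $\Gamma W_y=0$, the function $p:=mW_y'$ extends continuously to $a$. It satisfies $p(y)>0$, and $p'=2qmW_y$ off $a$. If $p$ had a first zero $z>y$, then $W_y$ would be increasing, hence positive, on $(y,z)$. This would give $p(z)>p(y)>0$, a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{l:end}}\label{p:end}
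\begin{proof}
In case (ii) we have $f'=1$ and $qf\geq qf(y)\geq\eta$, as required. In case (i), let $\rho_1<0<\rho_2$ be the roots of $\frac12\rho^2+\eta\rho=q$. The derivative $f'$ solves the same equation as $f$, with $f'(y)=1$ and $f''(y)=2(qf(y)-\eta)$. So, with $t=x-y$,
\[
f'(x)=\frac{\rho_2e^{\rho_1t}-\rho_1e^{\rho_2t}}{\rho_2-\rho_1}
+2\big(qf(y)-\eta\big)\frac{e^{\rho_2t}-e^{\rho_1t}}{\rho_2-\rho_1}.
\]
The first term is at least $1$, because $e^{\rho_it}\geq1+\rho_it$. The second has the sign of $t(qf(y)-\eta)$, so it is non-negative.
\end{proof}

\subsection{Proof of Lemma \ref{l:val}}\label{p:val}
\begin{proof}
The case $b=0$ is trivial. Let $b>0$, $b\neq a$, and fix $0<\varepsilon<|b-a|$. After the initial payment, $\pi_b$ is built by alternating two phases until ruin. In the first, nothing is paid and $U$ solves \eqref{X} until it reaches $b$, say at time $\sigma$. In the second, with $Y_t:=B_t-B_\sigma+\mu(b)(t-\sigma)$, we set
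\[
D_t-D_\sigma=\max_{\sigma\leq s\leq t}Y_s,\qquad U_t=b+Y_t-(D_t-D_\sigma),
\]
until $U$ reaches $b-\varepsilon$. Equation \eqref{U} has a unique strong solution in the first phase by Le Gall's theorem. It does in the second because, near $[b-\varepsilon,b]$, the drift is constant and there is no local time term. If the construction is continued past ruin, the lengths of the second phases are positive, independent and identically distributed, so the phases do not accumulate. Hence $\pi_b$ is admissible. So is $\pi_{b_1,a_1,b_2}$, which consists of two barrier strategies in succession.

Now let $0\leq y\leq b$, let $f$ be harmonic with $f'(b)=1$, and let $\zeta:=\inf\{t\geq0:U_t\leq y\}$ under $\pi_b$. We claim that
\begin{equation}\label{val}
\E_x\Big[\int_{[0,\zeta]}e^{-qs}\,\dd D_s+e^{-q\zeta}f(y)\Big]=f(x\wedge b)+(x-b)^+,\qquad x\geq y.
\end{equation}
After the initial payment we may assume $x\leq b$. Then $D$ is continuous and grows only when $U=b$, so $\theta_s\,\dd D_s=\dd D_s$ in \eqref{ito}. The last integral in \eqref{ito} vanishes, and $U$ stays in $[y,b]$ up to time $\zeta$. Taking expectations with $\tau=t\wedge\zeta$ and letting $t\to\infty$ gives \eqref{val}.

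The choice $y=0$ and $f=W/W'(b)$ gives $V_{\pi_b}=V_b$. This also settles the band strategy for $x\leq a_1$. For $x>a_1$, choose $y=a_1$, $b=b_2$ and $f=h$. On $\{\zeta<\infty\}$ the band strategy restarts as $\pi_{b_1}$ from $a_1$, driven by the Brownian motion $B_{\zeta+\cdot}-B_\zeta$, which is independent of the past. Its payments from then on have conditional expected present value $e^{-q\zeta}V_{b_1}(a_1)=e^{-q\zeta}h(a_1)$. So \eqref{val} gives $V_{\pi_{b_1,a_1,b_2}}=V_{b_1,a_1,b_2}$.

Finally, $V_{b_1}\to V_{a-}$ pointwise as $b_1\uparrow a$. By Lemma \ref{l:pos}, the coefficients in \eqref{hform} are jointly continuous in $V_{b_1}(a_1)$ and $b_2\in[a,\infty)$. This proves the assertion about limits.
\end{proof}

\end{document}
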